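\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{\textsc{\Large A short proof of the fast rotation limit for a\\ non-homogeneous incompressible MHD system}}
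\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize We give a short proof of the theorems of Cobb and Fanelli on the low Rossby number limit of the $2$-D density-dependent MHD system, for ill-prepared data, variable viscosity and resistivity, and possibly vanishing density. One $L^2$ estimate shows that the densities converge at rate $\eps^{1/3}$. One pointwise identity then reduces the convective term to a scalar product whose limit is zero. No Littlewood-Paley theory and no cut-off near the critical points of the reference density are needed. Four clauses of the original statements fail if read literally. We give a counterexample to each and prove the corrected statements. In particular, the Lagrange multiplier in the limit equation is always a measurable function, but it need not be a distribution across degenerate critical points.}

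\paragraph*{2020 Mathematics Subject Classification:}{\small 35Q35 (primary); 35B25, 76U05, 76W05 (secondary).}

\paragraph*{Keywords:}{\small incompressible MHD; variable density; Coriolis force; singular limit; ill-prepared data.}

\section{Introduction}

This note concerns the behaviour, as $\eps\to0^+$, of weak solutions to
\begin{equation}\label{MHD}
\begin{cases}
\partial_t\rho+\Div(\rho u)=0\\[.5ex]
\partial_t(\rho u)+\Div(\rho u\otimes u)+\dfrac1\eps\nabla\pi+\dfrac1\eps\rho u^\perp
=\Div\big(\nu(\rho)\nabla u\big)+\Div(b\otimes b)-\dfrac12\nabla|b|^2\\[1ex]
\partial_tb+\Div(u\otimes b-b\otimes u)=\nabla^\perp\big(\mu(\rho)\curl b\big)\\[.5ex]
\Div u=\Div b=0
\end{cases}
\end{equation}
on $\R_+\times\Omega$, where $\Omega$ is $\R^2$ or $\T^2=(\R/2\pi\mathbb Z)^2$. The unknowns are the density $\rho\ge0$, the velocity $u$, the magnetic field $b$ and the pressure $\pi$. Cobb and Fanelli \cite{CF} described the limit for initial densities close to a profile $\rho_0$ which is either constant (the \emph{quasi-homogeneous} case) or has a negligible critical set (the \emph{fully non-homogeneous} case). Our aim is a simpler proof of both results.

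\subsection{General remarks}

The parameter $\eps$ is the Rossby number. For constant density, the Coriolis force $\rho u^\perp/\eps$ is curl-free. A density gradient makes it act on the vorticity, and creates Rossby waves with frequencies of order $1/\eps$. Strong convergence of the velocities cannot then be expected, and the problem is to compute the mean force exerted by the waves. Its component along the level lines of $\rho_0$ equals the mean flux of vorticity across these lines. The enstrophy balance forces this flux to vanish. Our proof follows this description closely.

\subsection{Previous mathematical results}

The theory of homogeneous rotating fluids is presented in \cite{CDGG}. Passing to the limit in quadratic terms through algebraic cancellations is a method of Lions and Masmoudi \cite{LM}, which Gallagher and Saint-Raymond \cite{GSR} brought to rotating fluids.

Incompressible fluids with variable density were first treated by Fanelli and Gallagher \cite{FG}, for $b=0$ and constant viscosity. They found that the mass and vorticity equations together control $(\rho-\rho_0)/\eps$ in a negative Sobolev space. Paper \cite{CF} extends their analysis to \eqref{MHD}. The quasi-homogeneous case was then studied by relative entropy in \cite{CF2}, and for inviscid fluids in \cite{Sb}. Bravin and Fanelli \cite{BF} adapted the analysis of \cite{FG} to thin domains. They also simplified the quasi-homogeneous case, by obtaining compactness of the velocity directly from the momentum equation.

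We borrow identity \eqref{PV} and the use of the wave system from \cite{FG}, the idea just mentioned from \cite{BF}, and the use of DiPerna-Lions theory \cite{DL} from \cite{CF}. All the steps specific to \eqref{MHD} are proved here.

\subsection{Overview of the paper}

The simplification comes from three observations.

The first is that $\rho_\eps-\rho_0$ solves a transport equation whose source is bounded in $L^2_T(H^1)$. The $L^2$ balance of this equation turns smallness in a negative norm into smallness in $L^\infty_T(L^2)$ (Proposition \ref{p:rho}). This replaces both the compactness argument and the fractional estimates for the density in \cite[Subsections 3.2 and 3.4]{CF}. Afterwards, H\"older's inequality does the work of the paraproducts.

The second is that, up to a gradient, $\Div(\rho_0u_\eps\otimes u_\eps)$ is a field $F_\eps$ bounded in $L^1_T(L^{4/3})$, with
\[
F_\eps\cdot\nabla^\perp\rho_0=\curl(\rho_0u_\eps)\,\Div(\rho_0u_\eps).
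\]
We show that this product tends to $0$, and we divide by $|\nabla\rho_0|$ only \emph{after} taking the limit. The commutators with $\rho_0$, the cut-off near critical points and the moving frame of the seven-step argument in \cite[Subsection 4.4]{CF} all disappear.

The third is that uniqueness for the quasi-homogeneous limit follows from one stability estimate, used twice. There is no need to construct strong solutions or to propagate regularity of the density.

Four clauses of the statements in \cite{CF} cannot be proved as written, because they are false. Remark \ref{r:compare} lists them. Everything else is obtained under the original hypotheses, in several places in a stronger form.

Section \ref{s:results} contains the statements, and Sections \ref{s:bounds} to \ref{s:unique} their proofs. Section \ref{s:examples}, on which the proofs do not depend, contains the counterexamples. The classical tools are recalled in the appendix.

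\subsubsection*{Notation and conventions}

We set $v^\perp=(-v_2,v_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl v=\partial_1v_2-\partial_2v_1$, so that $\curl v^\perp=\Div v$. Also $\Div(v\otimes w)=\sum_i\partial_i(v_iw)$. We abbreviate $L^p(\R_+;X)$ to $L^p(X)$ and $L^p(0,T;X)$ to $L^p_T(X)$. The time $T>0$ is arbitrary, and constants may depend on it but not on $\eps$. The parameter $\eps\in\,]0,1]$ runs through a sequence tending to $0$, from which we may discard finitely many terms. An arrow $\wto$ with no space specified means convergence against test functions in $\DD([0,+\infty[\,\times\Omega)$.

We denote by $\PP$ the $L^2$-orthogonal projector onto the closure of $\nabla^\perp\DD(\Omega)$. On $\R^2$ it is the Leray projector. On $\T^2$ it is the Leray projector followed by subtraction of the mean.

\section{Main assumptions and results}\label{s:results}

The coefficients $\nu$ and $\mu$ are continuous on $\R_+$, with $\nu\ge\nu_*>0$ and $\mu\ge\mu_*>0$.

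\subsection{Initial data}\label{ss:data}

Let $\rho_0\in C^2\cap W^{2,\infty}$ satisfy $0\le\rho_0\le\rho^*$. The initial density is $\rho_{0,\eps}=\rho_0+\eps r_{0,\eps}$, with values in $[0,2\rho^*]$. The initial momentum $m_{0,\eps}$ vanishes where $\rho_{0,\eps}$ does, and $|m_{0,\eps}|^2/\rho_{0,\eps}$ (set to $0$ there) is bounded in $L^1$. The initial magnetic field $b_{0,\eps}$ is divergence-free. The data are bounded in the following spaces, and after a first extraction we assume
\[
r_{0,\eps}\wsto r_0\ \text{ in }L^2\cap L^\infty,\qquad m_{0,\eps}\wto m_0\ \text{ in }L^2,\qquad b_{0,\eps}\wto b_0\ \text{ in }L^2.
\]
If $\Omega=\R^2$, we also assume that
\begin{equation}\label{vac}
\sup_\eps\ \meas\{\rho_{0,\eps}<\kappa\}<+\infty\qquad\text{for some }\kappa>0.
\end{equation}
In \cite{CF}, either $\rho_{0,\eps}^{-1}\mathbf 1_{\{\rho_{0,\eps}<\delta\}}$ is bounded in $L^1$, or $(\overline\rho-\rho_{0,\eps})^+$ is bounded in $L^{p_0}$, for some $\delta,\overline\rho>0$ and $1<p_0<+\infty$. Each condition implies \eqref{vac} by Chebyshev's inequality.

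\subsection{Finite energy weak solutions}

\begin{defi}\label{d:sol}
A global \emph{finite energy weak solution} is a triplet $(\rho_\eps,u_\eps,b_\eps)$ such that, for all $T>0$:
\begin{enumerate}
\item[(i)] $0\le\rho_\eps\in L^\infty_T(L^\infty)$, and $u_\eps,b_\eps\in L^2_T(H^1)$ are divergence-free;
\item[(ii)] the evolution equations in \eqref{MHD}, with data $(\rho_{0,\eps},m_{0,\eps},b_{0,\eps})$, hold against test functions in $\DD([0,T[\,\times\Omega)$, taken divergence-free in the momentum equation;
\item[(iii)] for a constant $c=c(\nu_*,\mu_*)>0$ and almost every $t$,
\begin{equation}\label{energy}
\int_\Omega\big(\rho_\eps|u_\eps|^2+|b_\eps|^2\big)(t)+c\int_0^t\!\!\int_\Omega\big(|\nabla u_\eps|^2+|\nabla b_\eps|^2\big)
\le\int_\Omega\Big(\frac{|m_{0,\eps}|^2}{\rho_{0,\eps}}+|b_{0,\eps}|^2\Big).
\end{equation}
\end{enumerate}
\end{defi}

As in \cite{CF}, a sequence of such solutions is given. The definition there also asks for some continuity in time. We do not need it, but our counterexamples have it.

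\subsection{Statement of the results}

In the quasi-homogeneous case, the limit system is
\begin{equation}\label{QH}
\begin{cases}
\partial_tr+\Div(ru)=0\\
\partial_tu+\Div(u\otimes u)+\nabla\pi+\frac12\nabla|b|^2+ru^\perp=\nu(1)\Delta u+\Div(b\otimes b)\\
\partial_tb+\Div(u\otimes b-b\otimes u)=\mu(1)\Delta b\\
\PP u=u,\qquad \Div b=0.
\end{cases}
\end{equation}
Its second equation is tested against the fields $\nabla^\perp\psi$, with $\psi\in\DD([0,+\infty[\,\times\Omega)$. On $\R^2$ these are all the divergence-free test fields, and $\PP u=u$ means $\Div u=0$. On $\T^2$, the velocity has in addition zero mean, and $\nabla\pi$ is periodic although $\pi$ may not be.

\begin{thm}\label{t:QH}
Let $\rho_0=1$ and $r_\eps=(\rho_\eps-1)/\eps$. There exist $r\in L^\infty(L^2\cap L^\infty)$ and $u,b\in L^\infty(L^2)$, with $\nabla u,\nabla b\in L^2(L^2)$, such that, along a subsequence and for all $T>0$:
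\begin{enumerate}
\item[(1)] $r_\eps\wsto r$ in $L^\infty(L^2\cap L^\infty)$, and $r_\eps\to r$ in $L^2_T(L^2_\loc)$ if $r_{0,\eps}\to r_0$ in $L^2_\loc$;
\item[(2)] $u_\eps\wsto u$ in $L^\infty(L^2)\cap L^2_T(H^1)$;
\item[(3)] $b_\eps\wsto b$ in $L^\infty(L^2)\cap L^2_T(H^1)$, and $b_\eps\to b$ in $L^2_T(H^s_\loc)$ for all $s<1$.
\end{enumerate}
The triplet $(r,u,b)$ is a weak solution of \eqref{QH} with data $(r_0,m_0,b_0)$. If $m_0,b_0\in H^1$, it is the only solution in the above class, and the whole sequence converges.
\end{thm}

For the fully non-homogeneous case, let $Z=\{x\in\Omega:\nabla\rho_0(x)=0\}$. The hypothesis of \cite{CF} is that $\meas(K\cap\{|\nabla\rho_0|\le\delta\})\to0$ as $\delta\to0^+$, for each compact $K$. It is equivalent to $\meas Z=0$.

\begin{thm}\label{t:NH}
Let $\meas Z=0$ and $\sigma_\eps=(\rho_\eps-\rho_0)/\eps$. There exist $\sigma\in L^\infty_\loc(\R_+;H^{-2})$ and $u,b\in L^2_\loc(\R_+;H^1)$, with $\sqrt{\rho_0}\,u,\,b\in L^\infty(L^2)$ and $\nabla u,\nabla b\in L^2(L^2)$, such that, along a subsequence and for all $T>0$:
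\begin{enumerate}
\item[(1)] $\|\rho_\eps-\rho_0\|_{L^\infty_T(L^2)}\le C\eps^{1/3}$;
\item[(2)] $\sigma_\eps\wsto\sigma$ in $L^\infty_T(H^{-2})$;
\item[(3)] $u_\eps\wto u$ in $L^2_T(H^1)$ and $\sqrt{\rho_\eps}\,u_\eps\wsto\sqrt{\rho_0}\,u$ in $L^\infty(L^2)$; if $\inf\rho_0>0$, also $u_\eps\wsto u$ in $L^\infty(L^2)$;
\item[(4)] $b_\eps\wsto b$ in $L^\infty(L^2)\cap L^2_T(H^1)$, and $b_\eps\to b$ in $L^2_T(H^s_\loc)$ for all $s<1$.
\end{enumerate}
There is a measurable function $\Gamma$, with $\Gamma\nabla\rho_0\in L^1_T(L^{4/3})$ for all $T$, such that on $\R_+\times\Omega$
\begin{equation}\label{NH}
\begin{cases}
\partial_t\big(\curl(\rho_0u)-\sigma\big)-\curl\Div\big(\nu(\rho_0)\nabla u+b\otimes b\big)-\curl(\Gamma\nabla\rho_0)=0\\
\partial_tb+\Div(u\otimes b-b\otimes u)=\nabla^\perp\big(\mu(\rho_0)\curl b\big)\\
\Div(\rho_0u)=\Div u=\Div b=0,
\end{cases}
\end{equation}
with data $(\curl(\rho_0u)-\sigma)_{|t=0}=\curl m_0-r_0$ and $b_{|t=0}=b_0$. Outside $\R_+\times Z$, the function $\Gamma$ is locally integrable and
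\begin{equation}\label{forms}
-\curl(\Gamma\nabla\rho_0)=\curl(\rho_0\nabla\Gamma).
\end{equation}
If $Z$ is empty, or if
\begin{equation}\label{nondeg}
\dist(\cdot,Z)\le C_K|\nabla\rho_0|\qquad\text{on each compact set }K
\end{equation}
(as for any Morse function), then $\Gamma$ extends to a distribution of order at most $1$ for which \eqref{forms} holds on all of $\R_+\times\Omega$.
\end{thm}

\begin{rmk}\label{r:compare}
These are Theorems 2.2 and 2.3 of \cite{CF}, with the misprint $\sigma_\eps=(\rho_\eps-1)/\eps$ corrected. They are stronger in that uniqueness does not require $r_0\in H^{1+\beta}$, the densities converge in $L^\infty_T(L^2)$ with a rate, and $H^{-2}$ replaces $H^{-3-\delta}$. On the other hand, we have amended the following four assertions, which Section \ref{s:examples} disproves.
\begin{enumerate}
\item[(a)] The $r_\eps$ converge strongly even if the $r_{0,\eps}$ converge only weakly.
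\item[(b)] On $\T^2$, the momentum equation in \eqref{QH} with datum $m_0$ holds against all divergence-free test fields, including those constant in space.
\item[(c)] The velocities converge weakly-$*$ in $L^\infty(L^2)$, to a limit in that space, even if $\rho_0$ vanishes somewhere.
\item[(d)] The condition $\meas Z=0$ alone allows one to write the last term in the first equation of \eqref{NH} as $\curl(\rho_0\nabla\Gamma)$, with $\Gamma$ a distribution on all of $\R_+\times\Omega$.
\end{enumerate}
\end{rmk}

\section{Uniform bounds and convergence properties}\label{s:bounds}

This section and Subsection \ref{ss:easy} cover both cases at once. We write
\[
V_\eps=\rho_\eps u_\eps,\qquad S_\eps=\nu(\rho_\eps)\nabla u_\eps+b_\eps\otimes b_\eps-\rho_\eps u_\eps\otimes u_\eps,\qquad s_\eps=\rho_\eps-\rho_0=\eps\sigma_\eps.
\]

\subsection{Uniform bounds}\label{ss:ub}

Apply Lemma \ref{l:DL} to $\beta(\rho_\eps)$, with $\beta$ vanishing exactly on a closed interval containing the values of $\rho_{0,\eps}$. It shows that $\rho_\eps$ stays in that interval. In particular $0\le\rho_\eps\le2\rho^*$. By \eqref{energy}, the sequences $\sqrt{\rho_\eps}\,u_\eps$, $V_\eps$ and $b_\eps$ are bounded in $L^\infty(L^2)$, and so is $u_\eps$ if $\inf\rho_0>0$. The gradients $\nabla u_\eps$ and $\nabla b_\eps$ are bounded in $L^2(L^2)$.

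Next, following \cite[Chapter 2]{L}, we check that
\begin{equation}\label{low}
\|u_\eps(t)\|_{L^2}\le C\big(1+\|\nabla u_\eps(t)\|_{L^2}\big).
\end{equation}
On $\T^2$, the mass $\int\rho_\eps$ is conserved and tends to $\int\rho_0>0$. The mean $\overline u_\eps$ of $u_\eps$ satisfies $\overline u_\eps\int\rho_\eps=\int V_\eps-\int\rho_\eps(u_\eps-\overline u_\eps)$, so Poincar\'e's inequality gives \eqref{low}. On $\R^2$, take $\beta\in C^1$ equal to $1$ on $[0,\kappa/2]$ and to $0$ on $[\kappa,+\infty[$. The norm $\|\beta(\rho_\eps(t))\|_{L^2}$ is conserved, so $\meas\{\rho_\eps(t)<\kappa/2\}\le C$ by \eqref{vac}. Integrating separately over this set and its complement gives
\[
\|u_\eps\|_{L^2}^2\le C\|u_\eps\|_{L^4}^2+C\le C\|u_\eps\|_{L^2}\|\nabla u_\eps\|_{L^2}+C,
\]
and \eqref{low} follows.

Thus $u_\eps$ and $b_\eps$ are bounded in $L^2_T(H^1)\subset L^2_T(L^4)$, and $S_\eps$ is bounded in $L^1_T(L^2)$. We extract a subsequence such that $(u_\eps,b_\eps)\wto(u,b)$ in $L^2_T(H^1)$ for all $T$.

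\subsection{The singular part of the equations}

The mass equation and the curl of the momentum equation read
\begin{equation}\label{wave}
\eps\,\partial_t\sigma_\eps+\Div V_\eps=0,\qquad\qquad
\eps\,\partial_t\curl V_\eps+\Div V_\eps=\eps\curl\Div S_\eps.
\end{equation}
Their difference contains no singular term. For almost every $t$, it gives
\begin{equation}\label{PV}
\curl V_\eps(t)-\sigma_\eps(t)=\curl m_{0,\eps}-r_{0,\eps}+\int_0^t\curl\Div S_\eps.
\end{equation}
Hence $\sigma_\eps$ is bounded in $L^\infty_T(H^{-2})$. After an extraction, $\sigma_\eps\wsto\sigma$ in this space for all $T$.

\subsection{Strong convergence of the densities}

\begin{prop}\label{p:rho}
We have $\|s_\eps\|_{L^\infty_T(L^2)}\le C\eps^{1/3}$.
\end{prop}

\begin{proof}
The bounded function $s_\eps$ solves $\partial_ts_\eps+\Div(s_\eps u_\eps)=-u_\eps\cdot\nabla\rho_0$, with datum $\eps r_{0,\eps}$. The source is bounded in $L^2_T(H^1)$, because $\rho_0\in W^{2,\infty}$. By Lemma \ref{l:DL}, the number $y=\|s_\eps\|_{L^\infty_T(L^2)}$ is finite, and
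\[
y^2\le C\eps^2+C\|s_\eps\|_{L^\infty_T(H^{-1})}\le C\eps^2+C\,y^{1/2}\|\eps\sigma_\eps\|_{L^\infty_T(H^{-2})}^{1/2}\le C\eps^2+C(\eps y)^{1/2}.
\]
Young's inequality gives $y^2\le C\eps^{2/3}$.
\end{proof}

\section{Convergence}

\subsection{The magnetic field, viscosity and resistivity terms}\label{ss:easy}

The induction equation bounds $\partial_tb_\eps$ in $L^1_T(H^{-1})$. By Lemma \ref{l:AL}, $b_\eps\to b$ in $L^2_T(H^s_\loc)$ for all $s<1$. By Proposition \ref{p:rho} and dominated convergence, $\beta(\rho_\eps)\to\beta(\rho_0)$ in $L^2_T(L^2_\loc)$ for every continuous $\beta$. Each of the products
\[
b_\eps\otimes b_\eps,\quad u_\eps\otimes b_\eps,\quad b_\eps\otimes u_\eps,\quad \nu(\rho_\eps)\nabla u_\eps,\quad \mu(\rho_\eps)\curl b_\eps,\quad \rho_\eps u_\eps,\quad\sqrt{\rho_\eps}\,u_\eps
\]
thus has one strongly and one weakly convergent factor, and converges weakly to the product of the limits. This gives the limit induction equation, with datum $b_0$. The first equation in \eqref{wave} gives $\Div(\rho_0u)=0$. In view of the uniform bounds, items (1)--(4) of Theorem \ref{t:NH} and items (2)--(3) of Theorem \ref{t:QH} are proved.

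The tensor $V_\eps\otimes u_\eps$ is bounded in $L^2_T(L^{4/3})$. After an extraction, it has a weak limit $N$ in this space for all $T$. Since $\|s_\eps u_\eps\otimes u_\eps\|_{L^1_T(L^1)}\le\|s_\eps\|_{L^\infty_T(L^2)}\|u_\eps\|^2_{L^2_T(L^4)}\to0$, we have
\begin{equation}\label{N}
\rho_\eps u_\eps\otimes u_\eps\wto N\qquad\text{and}\qquad\rho_0u_\eps\otimes u_\eps\wto N.
\end{equation}
It remains to describe $\Div N$.

\subsection{The convective term: the quasi-homogeneous case}

Let $\rho_0=1$. Then $r_\eps$ solves $\partial_tr_\eps+\Div(r_\eps u_\eps)=0$, and it is bounded in $L^\infty(L^2\cap L^\infty)$ by Lemma \ref{l:DL}.

\begin{prop}\label{p:QH}
We have $\PP u=u$ and $\Div N=\Div(u\otimes u)$.
\end{prop}

\begin{proof}
On $\R^2$ the first claim is clear. On $\T^2$, multiply the momentum equation by $\eps$, test it against a field depending only on $t$, and let $\eps\to0$. This gives $\int_\Omega u^\perp=0$, so $\PP u=u$.

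Since $\curl u_\eps^\perp=0$, we have $\PP u_\eps^\perp=0$. Therefore $\partial_t\PP V_\eps=\PP(\Div S_\eps-r_\eps u_\eps^\perp)$ is bounded in $L^1_T(H^{-1})$. By Lemma \ref{l:AL}, $\PP V_\eps$ is relatively compact in $L^2_T(H^{-1}_\loc)$, and so is $\PP u_\eps=\PP V_\eps-\eps\PP(r_\eps u_\eps)$. The latter is also bounded in $L^2_T(H^1)$, so $\PP u_\eps\to u$ in $L^2_T(L^2_\loc)$ by interpolation. Finally $u_\eps-\PP u_\eps$ is constant in space, whence
\[
\Div(u_\eps\otimes u_\eps)=\Div(u_\eps\otimes\PP u_\eps)\wto\Div(u\otimes u).\qedhere
\]
\end{proof}

\subsection{The convective term: the fully non-homogeneous case}

\begin{prop}\label{p:NH}
The field $F=\Div N-\frac12\nabla\tr N$ belongs to $L^1_T(L^{4/3})$, and $F\cdot\nabla^\perp\rho_0=0$ almost everywhere.
\end{prop}

\begin{proof}
Let $J_h$ be the convolution in space with an even, non-negative, smooth mollifier at scale $h$. Set
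\[
\eta_\eps=\curl(\rho_0u_\eps),\qquad d_\eps=\Div(\rho_0u_\eps)=u_\eps\cdot\nabla\rho_0.
\]
Then $\eta_\eps$ is bounded in $L^2_T(L^2)$, while $d_\eps$ is bounded in $L^2_T(H^1)$.

\medskip\noindent
\textbf{Step 1: a pointwise identity.} Apply the formula $(v\cdot\nabla)w=(\curl w)\,v^\perp+\sum_jv_j\nabla w_j$ with $v=u_\eps$ and $w=\rho_0u_\eps$. It gives
\[
F_\eps:=\Div(\rho_0u_\eps\otimes u_\eps)-\tfrac12\nabla\big(\rho_0|u_\eps|^2\big)=\eta_\eps u_\eps^\perp+\tfrac12|u_\eps|^2\nabla\rho_0.
\]
The first expression and \eqref{N} show that $F_\eps\wto F$. The second shows that $\|F_\eps\|_{L^1_T(L^{4/3})}\le C$ and that
\[
F_\eps\cdot\nabla^\perp\rho_0=\eta_\eps d_\eps.
\]

The limit $F$ has no singular part in time. Indeed, $J_hF$ belongs to $L^2_T(L^{4/3})$ because $N$ does, and $\|J_hF\|_{L^1_T(L^{4/3})}\le C$ by duality. Letting $h\to0$, Fatou's lemma in time and the reflexivity of $L^{4/3}$ give $F\in L^1_T(L^{4/3})$.

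Since $F_\eps$ is bounded in $L^1_\loc$ and $\nabla\rho_0$ is continuous, $F\cdot\nabla^\perp\rho_0$ is the limit of $\eta_\eps d_\eps$ in $\DD'(]0,T[\,\times\Omega)$. We now show that this limit is zero.

\medskip\noindent
\textbf{Step 2: the enstrophy balance.} Fix $h$. The function $A_\eps=J_h\curl V_\eps$ is bounded in $L^\infty_T(L^2)$, and $B_\eps=J_h\curl\Div S_\eps$ is bounded in $L^1_T(L^2)$. Applying $J_h$ to the second equation in \eqref{wave} shows that $A_\eps\in W^{1,1}(0,T;L^2)$. Multiplying by $A_\eps$, we find
\[
A_\eps\,J_h\Div V_\eps=\eps\big(A_\eps B_\eps-\tfrac12\partial_tA_\eps^2\big)\longrightarrow0\qquad\text{in }\DD'.
\]
Now $V_\eps-\rho_0u_\eps=s_\eps u_\eps\to0$ in $L^2_T(L^1)$ by Proposition \ref{p:rho}, and $\nabla J_h$ is bounded from $L^1$ to $L^2$. We may therefore replace $V_\eps$ by $\rho_0u_\eps$ in both factors on the left: $J_h\eta_\eps\,J_hd_\eps\to0$ in $\DD'$.

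\medskip\noindent
\textbf{Step 3: removing the mollifier.} For a test function $\varphi$,
\[
\iint\varphi\,\big(\eta_\eps d_\eps-J_h\eta_\eps\,J_hd_\eps\big)=\iint\eta_\eps\Big((I-J_h)(\varphi d_\eps)+J_h\big(\varphi\,(I-J_h)d_\eps\big)\Big).
\]
As $\|(I-J_h)f\|_{L^2}\le Ch\|\nabla f\|_{L^2}$, the right-hand side is $O(h)$ uniformly in $\eps$. We conclude by letting $\eps\to0$ and then $h\to0$.
\end{proof}

\subsection{Conclusion: taking the limit}

\begin{proof}[Proof of Theorem \ref{t:NH}]
Set $\Gamma=-F\cdot\nabla\rho_0/|\nabla\rho_0|^2$ outside $\R_+\times Z$, where it is locally integrable. Since $\meas Z=0$, Proposition \ref{p:NH} gives $F=-\Gamma\nabla\rho_0$ almost everywhere. Hence
\begin{equation}\label{curlN}
\curl\Div N=\curl F=-\curl(\Gamma\nabla\rho_0).
\end{equation}
Passing to the limit in \eqref{PV} now gives the first equation in \eqref{NH}, together with its initial condition. Formula \eqref{forms} is the curl of $\nabla(\rho_0\Gamma)=\rho_0\nabla\Gamma+\Gamma\nabla\rho_0$. As $\rho_0\in C^2$, this holds wherever $\Gamma$ is a distribution of order at most $1$.

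Assume finally \eqref{nondeg}. Let $X$ be the space of functions in $C^1_c(\R_+\times\Omega)$ which vanish on $\R_+\times Z$. They satisfy $|\varphi|\le\|\nabla\varphi\|_{L^\infty}\dist(\cdot,Z)$. Take a locally finite family of test functions with $\sum_k\theta_k^2=1$. By \eqref{nondeg}, each form $\varphi\mapsto\iint\theta_k\Gamma\varphi$ is bounded on $X$ for the $C^1$ norm. Extend it to a bounded form $L_k$ on $C^1_c$ by the Hahn-Banach theorem. Then $\varphi\mapsto\sum_kL_k(\theta_k\varphi)$ is a distribution of order at most $1$ which agrees with $\Gamma$ on $X$. Its product with $\nabla\rho_0$ is still $-F$, because $\phi\cdot\nabla\rho_0\in X$ for every test field $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:QH}, except for uniqueness]
Extract a subsequence such that $r_\eps\wsto r$. Since $\partial_tr_\eps$ is bounded in $L^\infty(H^{-1})$, Lemma \ref{l:AL} gives $r_\eps\to r$ in $L^2_T(H^{-1}_\loc)$. As $u_\eps\wto u$ in $L^2_T(H^1)$, it follows that $r_\eps u_\eps\wto ru$. This gives the first equation in \eqref{QH}. Against a test field $\nabla^\perp\psi$, the Coriolis term reduces to $r_\eps u_\eps^\perp$. So the second equation follows from Subsection \ref{ss:easy} and Proposition \ref{p:QH}. The third has already been obtained, since $\nabla^\perp\curl b=\Delta b$.

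Suppose that $r_{0,\eps}\to r_0$ in $L^2_\loc$. By Lemma \ref{l:DL}, $r_\eps^2$ is also transported by $u_\eps$. The argument just given shows that any weak-$*$ limit point $g$ of $r_\eps^2$ is transported by $u$, with datum $r_0^2$. The same is true of $r^2$, so \eqref{L2} applied to $g-r^2$ gives $g=r^2$. Thus the local $L^2$ norms of $r_\eps$ converge to those of $r$, and the convergence is strong.
\end{proof}

\section{The quasi-homogeneous case: uniqueness for the limit system}\label{s:unique}

The next proposition shows that the sequence has only one limit point when $m_0,b_0\in H^1$, and so completes the proof of Theorem \ref{t:QH}. Comparing two transported densities in a negative norm is a known device; see \cite{H} and \cite{DP}.

\begin{prop}
Let $r_0\in L^2\cap L^\infty$ and $m_0,b_0\in H^1$. With these data, \eqref{QH} has at most one weak solution such that $r\in L^\infty_T(L^2\cap L^\infty)$ and $U=(u,b)\in L^\infty_T(L^2)\cap L^2_T(H^1)$.
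\end{prop}

\begin{proof}
\textbf{Step 1: a stability estimate.} Take two solutions in this class, for now with arbitrary data. Denote differences by $\delta$, and put $f_i=r_iu_i^\perp\in L^\infty_T(L^2)$. By \eqref{lady}, $U_i\in L^4_T(L^4)$. Hence $\partial_tU_i\in L^2_T(H^{-1})$, so $U_i\in C([0,T];L^2)$ and we may test the difference of the equations against $\delta U$. The quadratic terms in $U$ are in divergence form, so \eqref{lady} gives
\[
\frac12\frac{\rm d}{{\rm d}t}\|\delta U\|_{L^2}^2+c\|\nabla\delta U\|_{L^2}^2\le C\big(\|U_1\|_{L^4}+\|U_2\|_{L^4}\big)\|\delta U\|_{L^2}^{1/2}\|\delta U\|_{H^1}^{3/2}+\|\delta f\|_{H^{-1}}\|\delta U\|_{H^1}.
\]
By the inequalities of Young and Gr\"onwall, for $t\le T$,
\begin{equation}\label{stab}
\|\delta U(t)\|_{L^2}^2+\int_0^t\|\delta U\|_{H^1}^2\le C\Big(\|\delta U(0)\|_{L^2}^2+\int_0^t\|\delta f\|_{H^{-1}}^2\Big).
\end{equation}
Here $C$ depends on the solutions only through the norms $\|U_i\|_{L^4_T(L^4)}$.

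\medskip\noindent
\textbf{Step 2: regularity.} Consider a solution with $U(0)=(\PP m_0,b_0)\in H^1$. Apply \eqref{stab} to this solution and its translate by $h\in\R^2$. Since $\|f(\cdot+h)-f\|_{H^{-1}}\le|h|\,\|f\|_{L^2}$, the right-hand side is $O(|h|^2)$. Therefore $U\in L^2_T(H^2)$. As $H^2\subset L^\infty\cap W^{1,4}$ and $\PP$ is bounded on $L^4$,
\[
\partial_tu-\nu(1)\Delta u=\PP\big(b\cdot\nabla b-u\cdot\nabla u-ru^\perp\big)\in L^1_T(L^4),\qquad u(0)\in L^4.
\]
Duhamel's formula and the heat estimate $\|\nabla e^{t\Delta}g\|_{L^\infty}\le Ct^{-3/4}\|g\|_{L^4}$ give $\nabla u\in L^1_T(L^\infty)$.

\medskip\noindent
\textbf{Step 3: end of the proof.} For two solutions with the data of the statement,
\[
\partial_t\delta r+\Div(\delta r\,u_1)=-\Div(r_2\,\delta u),\qquad\delta r(0)=0.
\]
Given $t$ and $\varphi\in\DD(\Omega)$, let $\phi$ be the function transported by $u_1$ on $[0,t]$ with $\phi(t)=\varphi$. By Step 2, the flow of $u_1$ is bi-Lipschitz and preserves measure, and $u_1\in L^2_T(L^\infty)$. Hence $\|\nabla\phi\|_{L^\infty_t(L^2)}\le C\|\nabla\varphi\|_{L^2}$, and $\phi\in H^1(]0,t[\,\times\Omega)$ is an admissible test function. We obtain $\int\delta r(t)\,\varphi=\int_0^t\!\int r_2\,\delta u\cdot\nabla\phi$, so that
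\[
\|\delta r(t)\|_{H^{-1}}\le C\,Y(t),\qquad\text{where }\ Y(t)=\sup_{[0,t]}\|\delta U\|_{L^2}.
\]
Multiplication by an $H^2$ function is bounded on $H^1$, hence on $H^{-1}$. Thus $\delta f=r_2\,\delta u^\perp+\delta r\,u_1^\perp$ satisfies $\|\delta f\|_{H^{-1}}\le C(1+\|u_1\|_{H^2})\,Y$. Now \eqref{stab} gives $Y(t)^2\le C\int_0^t(1+\|u_1\|_{H^2}^2)\,Y^2$. By Gr\"onwall's lemma $Y=0$, and then $\delta r=0$.
\end{proof}

\section{Counterexamples}\label{s:examples}

We disprove assertions (a)--(d) of Remark \ref{r:compare}. Throughout, $\Omega=\T^2$, $\nu\equiv1$ and $b_\eps=0$.

\subsection{Three explicit families of solutions}

\noindent\textbf{(a)} Take $\rho_0=1$, $\eps=1/n$, $u_\eps=0$ and $r_\eps=\sin(nx_1)$. Then $r_\eps\wto0$, and no subsequence converges strongly.

\medskip\noindent\textbf{(b)} Take $\rho_\eps=1$ and $u_\eps=(\cos(t/\eps),-\sin(t/\eps))$. Then $r=0$ and $u=0$, while $m_0=(1,0)$. The limit equation fails against any field $\phi(t)$ with $\phi_1(0)\ne0$.

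\medskip\noindent\textbf{(c)} Take $\rho_0=1-\cos x_2$, $\rho_\eps=\rho_0+\eps$ and $u_\eps=(a_\eps(t,x_2),0)$, where
\[
(\rho_0+\eps)\,\partial_ta_\eps=\partial_2^2a_\eps,\qquad a_\eps(0)=\chi_\eps(x_2)\cot(x_2/2).
\]
Here $0\le\chi_\eps\le1$ is smooth and even, vanishes for $|x_2|\le\eps$, and equals $1$ for $2\eps\le|x_2|\le\pi$. The function $a_\eps$ is smooth and odd in $x_2$. So $\rho_\eps u_\eps^\perp$ is the gradient of a periodic function, and we have a smooth solution of \eqref{MHD}. The initial energies are bounded, and $m_0=(\sin x_2,0)$. Any limit $u=(a,0)$ satisfies $\rho_0a(t)=\sin x_2+\int_0^t\partial_2^2a$. If $a$ belonged to $L^\infty(L^2)$, a weak limit as $t\to0$ would give $a_*\in L^2$ with $\rho_0a_*=\sin x_2$. But then $a_*=\cot(x_2/2)\notin L^2$.

\subsection{A multiplier which is not a distribution}

The argument of \cite{CF} presents $\curl\Div N$ as a limit of terms $\curl(\rho_0\nabla\Gamma_n)$. The next result, which disproves (d), shows that the limit need not have this form.

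\begin{prop}
There exist a smooth $\rho_0>0$ with $\meas Z=0$, smooth data independent of $\eps$, and corresponding weak solutions with the following property. No limit point $(\sigma,u)$ satisfies
\begin{equation}\label{false}
\partial_t\big(\curl(\rho_0u)-\sigma\big)-\Delta\curl u+\curl(\rho_0\nabla\widetilde\Gamma)=0
\end{equation}
for a distribution $\widetilde\Gamma\in\DD'(]0,+\infty[\,\times\T^2)$.
\end{prop}

\begin{proof}
\textbf{Step 1: the data.} Let $z=x_2-\sin x_1$, so that $(x_1,z)$ are area-preserving coordinates on $\T^2$. Set
\[
\tau=-\nabla^\perp z=(1,\cos x_1),\qquad\rho_0=G(z),\qquad G(z)=2+\int_0^{\cos z}e^{-1/s^2}\,{\rm d}s.
\]
The set $Z$ consists of four curves, and $\nabla\rho_0$ vanishes to infinite order at $p=(0,\pi/2)$. The $H^1$ fields with $\Div u=\Div(\rho_0u)=0$ are those of the form $a(z)\tau$. Integration in $x_1$ gives
\[
\int_{\T^2}\nabla(a\tau):\nabla(w\tau)=2\pi\int_\T\Big(\frac{19}8a'w'+\frac12aw\Big),\qquad
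\int_{\T^2}\rho_0\,a\tau\cdot w\tau=2\pi\int_\T\frac32\,Gaw.
\]
Let $w>0$ be the first Dirichlet eigenfunction of $-\frac{19}8w''+\frac12w=\frac32\lambda Gw$ on $]0,\pi[$; its eigenvalue $\lambda$ is positive. Since $G$ is even, the odd periodic extension of $w$ is a smooth solution on $\T$. Put $v=w(z)\tau$, normalised by $\int\rho_0|v|^2=1$. Then
\begin{equation}\label{eigen}
\int\nabla u:\nabla v=\lambda\int\rho_0\,u\cdot v\qquad\text{for all }u=a(z)\tau\in H^1.
\end{equation}

Take $\rho_{0,\eps}=\rho_0$ and $m_{0,\eps}=\rho_0v$. By Lions' existence theorem (see \cite[Chapter 2]{L}, and \cite[Subsection 2.2]{FG} for the Coriolis term), there are global weak solutions\footnote{They satisfy $\rho_\eps\in C(\R_+;L^q)$ for $q<+\infty$, and $u_\eps$ is weakly continuous in $L^2$, as \cite{CF} requires. For the latter, let $\Pi$ be the Leray projector. Then $\Pi(\rho_\eps u_\eps)$ is weakly continuous by the equation, and on divergence-free fields the self-adjoint operator $\Pi\rho_\eps(t)\Pi$ is uniformly coercive and strongly continuous in $t$.} such that, for almost every $t$,
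\begin{equation}\label{sharp}
\int\rho_\eps|u_\eps|^2(t)+2\int_0^t\!\!\int|\nabla u_\eps|^2\le1.
\end{equation}
Let $(\sigma,u)$ be a limit point. Extracting further, we may use \eqref{NH}, \eqref{N} and \eqref{curlN}.

\medskip\noindent
\textbf{Step 2: a sign.} We use a conserved convex integral, in the spirit of Arnold's stability method \cite{A}. We have $v=\nabla^\perp\psi$ with $\psi=-\int_0^zw$. Both $\psi$ and $G$ are even in $z$ and strictly decreasing on $[0,\pi]$. Hence $\psi=\beta'(\rho_0)$ for a convex function $\beta\in C^1(\R)$. By Lemma \ref{l:DL} and convexity,
\[
0=\int\big(\beta(\rho_\eps(t))-\beta(\rho_0)\big)\ge\eps\int\sigma_\eps(t)\,\psi.
\]
So $\langle\sigma(t),\psi\rangle\le0$ for almost every $t$. Test the first equation in \eqref{NH} against $\psi$, using \eqref{eigen} and $v\cdot\nabla\rho_0=0$. The bounded function $\alpha(t)=\int\rho_0u(t)\cdot v$ satisfies
\[
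\alpha(t)+\lambda\int_0^t\alpha=1-\langle\sigma(t),\psi\rangle\ge1.
\]
Multiplying by $e^{-\lambda t}$ and integrating over $\R_+$ gives $\lambda\int_0^\infty e^{-\lambda t}\alpha\ge1/2$.

\medskip\noindent
\textbf{Step 3: strong convergence.} Let $u_*=e^{-\lambda t}v$. By \eqref{eigen}, Step 2 and \eqref{sharp}, integrals over $\R_+\times\T^2$ satisfy
\[
\iint\nabla u:\nabla u_*\ge\frac12,\qquad\iint|\nabla u_*|^2=\frac12,\qquad\iint|\nabla u_\eps|^2\le\frac12.
\]
Expanding the square shows that $\nabla u_\eps\to\nabla u_*$ in $L^2(L^2)$. The field $u-u_*$ is then constant in space and parallel to $\tau(x_1)$ for all $x_1$, so $u=u_*$. Using \eqref{sharp} again,
\[
\limsup_{\eps\to0}\int_0^T\!\!\int\rho_\eps|u_\eps|^2\le\int_0^Te^{-2\lambda t}\,{\rm d}t=\int_0^T\!\!\int\rho_0|u_*|^2.
\]
Hence $\sqrt{\rho_\eps}\,u_\eps\to\sqrt{\rho_0}\,u_*$ in $L^2_T(L^2)$, and $N=\rho_0u_*\otimes u_*$.

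\medskip\noindent
\textbf{Step 4: the contradiction.} Since $\Div\tau=\tau\cdot\nabla z=0$, we get $\Div N=e^{-2\lambda t}(Gw^2)(z)\,(0,-\sin x_1)$. So $\curl\Div N$ is smooth, and its value at $p$ is $-e^{-2\lambda t}(Gw^2)(\pi/2)<0$. If \eqref{false} held, then \eqref{NH} and \eqref{curlN} would give
\[
\iint\varphi\,\curl\Div N=-\big\langle\widetilde\Gamma,\nabla^\perp\rho_0\cdot\nabla\varphi\big\rangle
\]
for all test functions $\varphi$. Take $\varphi=\theta(t)\,h^{-2}\chi((x-p)/h)$, where $\theta,\chi\ge0$ are test functions of integral $1$, and let $h\to0$. The left-hand side has a negative limit. The right-hand side tends to $0$, because the flatness of $\nabla\rho_0$ at $p$ makes $\nabla^\perp\rho_0\cdot\nabla\varphi$ tend to $0$ in $\DD$.
\end{proof}

\appendix
\section{Appendix -- Transport and compactness toolbox}

We use Ladyzhenskaya's inequality
\begin{equation}\label{lady}
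\|f\|_{L^4}^2\le C\|f\|_{L^2}\|f\|_{H^1},
\end{equation}
in which $\|f\|_{H^1}$ may be replaced by $\|\nabla f\|_{L^2}$ on $\R^2$, and the following two classical results.

\begin{lemma}[DiPerna-Lions]\label{l:DL}
Let $v\in L^2_T(H^1)$ be divergence-free and $g\in L^1_T(L^2)$. Let $a\in L^\infty_T(L^\infty)$ be a weak solution of $\partial_ta+\Div(av)=g$ with datum $a_0\in L^\infty$. For every $\beta\in C^1(\R)$, the function $\beta(a)$ solves the same equation with source $\beta'(a)g$ and datum $\beta(a_0)$. If moreover $a_0\in L^2$, then $a\in L^\infty_T(L^2)$ and, for almost every $t$,
\begin{equation}\label{L2}
\|a(t)\|_{L^2}^2=\|a_0\|_{L^2}^2+2\int_0^t\!\!\int_\Omega ag.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is the renormalisation property of \cite[Section II]{DL}. On $\T^2$, the choice $\beta(a)=a^2$ gives \eqref{L2}. On $\R^2$, test the equation for $a^2$ against $\chi_R^2$, where $\chi_R=\chi(\cdot/R)$ is a standard cut-off:
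\[
\|\chi_Ra(t)\|_{L^2}^2=\|\chi_Ra_0\|_{L^2}^2+2\int_0^t\!\!\int\chi_Ra\,\big(\chi_Rg+a\,v\cdot\nabla\chi_R\big).
\]
Since $\|a\,v\cdot\nabla\chi_R\|_{L^1_T(L^2)}\le C/R$, this bounds $\chi_Ra$ in $L^\infty_T(L^2)$ uniformly in $R\ge1$. It remains to let $R\to+\infty$.
\end{proof}

\begin{lemma}[Aubin-Lions-Simon, {\cite[Corollary 4]{Si}}]\label{l:AL}
Let $k\in\{0,1\}$. If $(f_\eps)$ is bounded in $L^2_T(H^k)$ and $(\partial_tf_\eps)$ is bounded in $L^1_T(H^{-1})$, then $(f_\eps)$ is relatively compact in $L^2_T(H^s_\loc)$ for every $s<k$.
\end{lemma}

\end{document}
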